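\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\Large\bf The Number of Rational Distances in a Planar Set,}\\
\medskip
{\Large\bf Assuming the Bombieri--Lang Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The Bombieri--Lang conjecture implies that no dense subset of the plane has all its distances rational. From the same hypothesis we deduce that $n$ points of the real plane, with at most $m$ on a line and at most $s$ on a circle, determine $O_\varepsilon\big(n^{1+\varepsilon}(m+\sqrt{sn})\big)$ pairs at rational distance. Nothing is assumed about the coordinates of the points or the heights of the distances. In general position the bound is $O_\varepsilon(n^{3/2+\varepsilon})$, and it is sharp up to $n^\varepsilon$ when $m\ge\sqrt n$ and $s=n^{o(1)}$. We also show that every rational distance set in $\R^d$ lies on a curve of degree bounded in terms of $d$.
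\end{abstract}

\section{Introduction}

A subset of $\R^d$ is a \emph{rational set} if the distance between any two of its points is rational. After the work of Anning and Erd\H{o}s \cite{AE} on integral distances, Ulam asked whether a rational set can be dense in the plane. Solymosi and de Zeeuw \cite{SdZ} showed that an irreducible plane curve carrying an infinite rational set is a line or a circle. Shaffaf \cite{Sh} and Tao \cite{Tao} gave a negative answer to Ulam's question under the following hypothesis, and Pasten \cite{Pa} did so under the $abc$ conjecture.

\head{Bombieri--Lang Conjecture.} If $X$ is a positive-dimensional variety of general type over a number field $K$, then $X(K)$ is not Zariski dense.

\medskip
From this conjecture Ascher, Braune and Turchet \cite{ABT} obtained a uniform bound for the size of a planar rational set in general position. A proof of the conjecture has recently been announced \cite{OA}. Relying on it, Desai \cite{De} showed that a rational set in $\R^d$, $d\ge2$, lies on a hypersurface. We have not checked \cite{OA}, and we keep the conjecture as a hypothesis.

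These results concern sets in which every distance is rational. Here we take an arbitrary finite set $P\subset\R^2$ and bound the number $\rho(P)$ of its pairs at rational distance. For $n$ points in general position, \cite{ABT} and Tur\'an's theorem give only $\rho(P)\le(1-c)\binom n2$. The graphs formed by these pairs were considered by Solymosi \cite{So}, and pairs whose direction is a rational angle were counted in \cite{SSZ}.

We replace Shaffaf's distance surfaces by varieties in which many points move at once. Let $\Omega$ be an algebraically closed field of characteristic $0$. For $p=(p_1,p_2)\in\Omega^2$ put $z(p)=p_1+ip_2$ and $w(p)=p_1-ip_2$. A \emph{$(1,1)$-curve} is a curve $c_1zw+c_2z+c_3w+c_4=0$; lines and circles are examples. A \emph{configuration} is a finite graph with a point of $\Omega^2$ at each vertex and a length $t_e\in\Omega$ on each edge $e=pq$, such that
$$t_e^2=(z(p)-z(q))(w(p)-w(q)).$$
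For a tuple $a$ and an algebraically closed field $F\subset\Omega$, let $\loc(a/F)$ be the smallest $F$-variety containing $a$. We view a configuration $A$ as the tuple of its coordinates and lengths, and call $\loc(A/F)$ its \emph{distance variety}. Our geometric result is unconditional.

\begin{thm}\label{gen}
Let $\emptyset=A_0\subset A_1\subset\dots\subset A_N=A$ be configurations, and let $k\subset\Omega$ be algebraically closed. Suppose that, whenever $A_j\setminus A_{j-1}$ has a vertex not defined over $k$, there is an algebraically closed field $F_j\subset k$ such that:
\begin{itemize}
\item[\rm(a)] $\loc(A_j/F_j)$ is not uniruled;
\item[\rm(b)] every such vertex $p$ has a neighbour in $A\setminus A_j$ that lies on no $(1,1)$-curve through $p$ defined over $\overline{F_j(A_j)}$.
\end{itemize}
Then $\loc(A/k)$ is a point or is of general type.
\end{thm}

From it we derive the main result.

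\begin{thm}\label{main}
Assume the Bombieri--Lang Conjecture. For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every set $P\subset\R^2$ of $n$ points, with at most $m$ on a line and at most $s$ on a circle, satisfies
$$\rho(P)\le C_\varepsilon\, n^{1+\varepsilon}\big(m+\sqrt{sn}\big).$$
\end{thm}

\begin{cor}\label{cor}
Assume the Bombieri--Lang Conjecture.
\begin{itemize}
\item[\rm(i)] A set of $n$ points, no three on a line and no four on a circle, has $O_\varepsilon(n^{3/2+\varepsilon})$ pairs at rational distance. It contains $\gg_\varepsilon n^{1/2-\varepsilon}$ points whose distances are all irrational.
\item[\rm(ii)] Let $\sqrt n\le m\le n$. Sets of $n$ points with at most $m$ on a line and $n^{o(1)}$ on a circle have $\rho(P)\le n^{1+o(1)}m$, and some of them have $\rho(P)\gg nm$.
\end{itemize}
\end{cor}

A dense set has arbitrarily large subsets in general position, so (i) contains the theorem of Shaffaf and Tao. We do not know whether the dependence on $s$ in Theorem~\ref{main} is optimal, nor whether the exponent $3/2$ is optimal in (i).

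Our last theorem answers a question left open in \cite[Remark 7.3]{De}. For examples on curves other than lines and circles see Qiu \cite{Qi}.

\begin{thm}\label{high}
Assume the Bombieri--Lang Conjecture. Every rational set in $\R^d$ lies on an algebraic curve, possibly reducible, of degree bounded in terms of $d$.
\end{thm}

To prove Theorem \ref{main} we find, in a graph with too many rational edges, a large square grid whose interior can move while its boundary stays fixed. Theorem \ref{gen} rules this out if any two consecutive rows are algebraically generic, and most of the work goes into securing that property. That $n^{3/2}$ is the threshold for containing grids is due to Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST}. Steps 6 and 7 below adapt the combination of polynomial partitioning and Cauchy--Schwarz that Jing and Wu \cite{JW} used for additive energy. Step 4 uses the Elekes--Sharir lines of \cite{GK}, which Raz and Solymosi \cite{RS} applied to rigidity.

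Section 2 collects known results and sets up the language in which we count. Section 3 contains the proofs.

\section{Preliminaries and Known Results}

We shall use four theorems from the literature.

\begin{thm}[\cite{BDPP}]\label{bdpp}
In characteristic $0$, a smooth projective variety that is not uniruled has pseudo-effective canonical class.
\end{thm}

\begin{thm}[\cite{Ab}]\label{ab}
Let $X\to B$ be a smooth family of positive-dimensional complex varieties of general type, with $B$ irreducible. Then some fibred power $X^h_B$ has a dominant rational map to a positive-dimensional variety of general type.
\end{thm}

\begin{thm}[\cite{GK}]\label{gk}
Given $N$ points of $\R^2$ and $r\ge1$, there is a nonzero real polynomial $f$ of degree at most $r$ such that each connected component (cell) of $\{f\ne0\}$ contains $O(N/r^2)$ of the points.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{SZ}}]\label{sz}
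Given $\varepsilon>0$, $N$ lines in $\C^3$ and $2\le r\le2\sqrt N$, there is a set of at most $2\sqrt N/r$ planes and irreducible quadrics whose union contains all but $O_\varepsilon(N^{3/2+\varepsilon}r^{-2})$ of the points lying on at least $r$ of the lines.
\end{thm}

A point counts as not uniruled. The variety $\loc(a/F)$ is uniruled exactly when it contains a rational curve through $a$, which gives (U) below. Fact (E) follows from inclusion--exclusion.
\begin{itemize}
\item[(U)] Suppose $\loc(a/F)$ is not uniruled. Then neither is $\loc(a/F')$ for $F'\supset F$. If also $\loc(b/\overline{F(a)})$ is not uniruled, then neither is $\loc(a,b/F)$.
\item[(E)] If some subsets of an $N$-set have more than $2c\sqrt N$ elements each, and any two share at most $c\ge1$ elements, then there are fewer than $\sqrt N$ of them, and their sizes sum to $O_c(N)$.
\end{itemize}

\head{Coarse dimension.} We count by means of Hrushovski's coarse dimension; see \cite{Hr} and \cite[Section 2]{BB}. Take a nonprincipal ultrapower, indexed by $\mathbb N$, of the set $V_{\omega+\omega}$ with its membership relation and a well-ordering. It is $\aleph_1$-saturated and contains ${}^*\Q\subset{}^*\R\subset\Omega={}^*\C$. In it, ``rational'' means ``in ${}^*\Q$'', and a curve has finite degree.

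Parameter sets are countable. They all contain a \emph{base}, which we omit from the notation and sometimes enlarge, and which contains an infinite integer $n$. Because of the well-ordering, the objects definable over a set $C$ form an elementary substructure. Those in $\Omega$ form an algebraically closed field $k_C$.

For a hyperfinite set $X$ let $\delta(X)$ be the standard part of $\log|X|/\log n$. Let $\delta(a/C)$ be the infimum of $\delta(X)$ over the $C$-definable hyperfinite sets $X\ni a$. It depends only on the type of $a$ over $C$. Such a set $X$ has an element $a$ with $\delta(a/C)=\delta(X)$, and
$$\delta(ab/C)=\delta(a/bC)+\delta(b/C).$$
Call $a$ \emph{independent} of $B$ over $C$ if $\delta(a/BC)=\delta(a/C)<\infty$. This is symmetric for tuples of finite dimension. If $\delta(a/C)<\infty$, then for any $B$ the type of $a$ over $C$ has a realization independent of $B$ over $C$. A \emph{copy of $a$ over $C$} means such a realization, where $B$ consists of everything chosen so far. The \emph{chain} of a pair $(a,b)$ is a sequence $c_0=a$, $c_1=b$, $c_2,\dots$ in which $c_{j+1}$ is a copy of $c_{j-1}$ over $c_j$.

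An object $c$ is \emph{nearly defined} over $C$ if $\delta(c/C)=0$. A point of the plane is \emph{free} over $C$ if it lies on no curve nearly defined over $C$. Its coordinates are then algebraically independent over $k_C$.

\begin{lemma}\label{curves}
Let $p\in{}^*\R^2$ satisfy $0<\delta(p/C)<\infty$.
\begin{itemize}
\item[\rm(i)] At most one irreducible curve through $p$ is nearly defined over $C$. It is real, and unless it is a line or a circle, $z$ and $w$ have degree at least $2$ on it.
\item[\rm(ii)] If $p$ is independent of $B$ over $C$, an irreducible curve $Z\ni p$ nearly defined over $BC$ is nearly defined over $C$. Thus freeness over $C$ passes to $BC$.
\item[\rm(iii)] If $a$ is independent of $b$ over $C$, an object $c$ nearly defined over both $aC$ and $bC$ is nearly defined over $C$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) Two such curves would confine $p$ to a finite set nearly defined over $C$. So the curve equals its complex conjugate, and $z,w$ have the same degree on it. Degree $1$ gives a real $(1,1)$-curve.

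(ii) We have $\delta(p/ZC)=\delta(p/C)$. Take $h>(\deg Z)^2$ successive copies of $p$ over $ZC$. They are distinct and so determine $Z$. Hence $\delta(Z/C)+h\delta(p/C)\le h\delta(p/C)$.

(iii) $\delta(c/C)=\delta(a/C)-\delta(a/cC)\le\delta(a/C)-\delta(a/bC)=0$. $\blacksquare$

\medskip
The conjecture enters only through the next lemma, which is the uniformity argument of \cite{CHM,AV} in this language.

\begin{lemma}\label{bl}
Assume the Bombieri--Lang Conjecture. If $k_C(a)$ is generated over $k_C$ by elements of ${}^*\Q$, then $\loc(a/k_C)$ is not a positive-dimensional variety of general type.
\end{lemma}

\noindent{\bf Proof.} We may assume that $a$ is a tuple in ${}^*\Q$. Let $V=\loc(a/k_C)$. Every nonempty open subset of $V$ over $k_C$ contains $a$, so by elementarity it has a point over $k_C\cap{}^*\Q$. Therefore $V$ is defined over a finitely generated field $F\subset{}^*\Q$. By saturation there are $a_1,a_2,\ldots\in V({}^*\Q)$ that are independent generic points over $F$.

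Spread $V$ out to a family $X\to B$ over $\Q$ with $\Q(B)=F$. The function field $F(a_1,\dots,a_h)$ of $X_B^h$ lies in ${}^*\Q$. So $X^h_B$ is geometrically irreducible and, by \L o\'s's theorem, has dense rational points. If $V$ were positive-dimensional and of general type, then after resolving singularities and shrinking $B$, Theorem \ref{ab} would give a dominant map from some $X_B^h$ to a variety of general type. By specialization, we may take both over a number field. This contradicts the conjecture. $\blacksquare$

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{gen}.} We use smooth projective models on which all maps considered are morphisms. Let $V=\loc(A/k)$ have positive dimension, and write $H_f$ for the class of a fibre of a function $f:V\to\mathbb P^1$. It is enough to find a nonconstant $f$ and $c>0$ with $K_V-cH_f$ pseudo-effective. Indeed, the hypotheses persist over $\overline{k(f)}$, so by induction on the dimension the components of the generic fibre of $f$ are points or of general type. Then $K_V+hH_f$ is big for large $h$, and so is
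$$(h+c)K_V=h(K_V-cH_f)+c(K_V+hH_f).$$

Let $j$ be the last index for which $A_j\setminus A_{j-1}$ has a vertex $p$ not defined over $k$. Put $Y=\loc(A_j/F_j)$ and $V'=\loc(A_j/k)$. The projection $\pi:V\to V'$ is generically finite. By Theorem \ref{bdpp}, $K_Y$ is pseudo-effective. So is its pull-back under $g:V'\to Y_k$, because the image of $g$ contains a point generic over $F_j$.

Let $E\subset k$ be the algebraic closure of the field of definition of this image over $F_j$. Let $b$ be the transcendence degree of $E/F_j$, and let $r=\dim Y-\dim V'$. Then $b-r$ is the transcendence degree of $E(A_j)/F_j(A_j)$. Spread $V'$ out to a smooth family $\mathcal V$ over a $b$-dimensional base, which maps generically finitely to the Hilbert scheme of $Y$. We have an exact sequence
$$0\to T_{V'}\to T_{\mathcal V}|_{V'}\to\mathcal O^{\,b}\to0,$$
and the middle term maps to $g^*T_Y$, surjectively at the generic point. Taking determinants, any $r$ vectors of $k^b$ give a section of $K_{V'}-g^*K_Y$. These sections are the Pl\"ucker coordinates of the generically surjective map $\mathcal O^b\to g^*T_Y/T_{V'}$. They are not all zero, so $K_{V'}$ is pseudo-effective.

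Suppose $b>r$. If the sections were all proportional, a nonzero constant vector would give the zero normal field. This is impossible, since the map to the Hilbert scheme is generically unramified. So two sections have a nonconstant ratio $f$, and $K_V-H_f$ is pseudo-effective.

Suppose $b=r$, so that $E\subset\overline{F_j(A_j)}$. Let $q$ be the neighbour of $p$ given by (b). It is defined over $k$, by the choice of $j$. The curve $(z-z(q))(w-w(p))=0$ shows that $z(q)$ is transcendental over $E$, and likewise so is $w(q)$. Let $X=\loc(p/E)$, and consider $\phi=(z-z(q))(w-w(q))$ on $X$.

If $X$ is the plane, then $\phi$ has simple zeros on $V'$ along the fibre $B=\{z(p)=z(q)\}$. If $X$ is a curve, then $\phi$ has a zero $\xi\ne q$ on $X$. Otherwise $q\in X$ and $z,w$ have degree at most $1$ on $X$, against (b). The point $\xi$ is generic over $E$, so $\phi$ has simple zeros on $V'$ along the fibre $B$ over $\xi$. In both cases $B$ is numerically a positive multiple of $H_f$, where $f$ is $z(p)$ or $w(p)$ and is nonconstant.

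Now $\phi$ is a square on $V$. Hence every component of $\pi^*B$ is ramified or exceptional, and so occurs in the effective divisor $K_V-\pi^*K_{V'}$. Thus $K_V-cH_f$ is pseudo-effective for some $c>0$. $\blacksquare$

\medskip
We shall verify condition (a) using (U) and the following pieces.

\begin{lemma}\label{comb}
Let $F$ be algebraically closed, and let $q_0,q_1,\dots$ be points over $F$ with distinct $z$-coordinates and distinct $w$-coordinates.
\begin{itemize}
\item[\rm(i)] Let $p_1,\dots,p_h$, $h\ge2$, be independent generic points over $F$. Take the path $q_0p_1\cdots p_hq_{h+1}$ together with the edges $p_iq_i$. Its distance variety over $F$ is not uniruled.
\item[\rm(ii)] Let $\widetilde Z$ be a smooth projective curve over $F$ with a rational map $x$ to the plane, such that $z(x)$ and $w(x)$ have degree at least $2$. The cover of $\widetilde Z\times\mathbb A^2$ obtained by adjoining the distances from $p\in\mathbb A^2$ to $q_0,q_1,x$ is not uniruled.
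\end{itemize}
\end{lemma}

\noindent{\bf Proof.} We may work over $\C$. A square-integrable rational form of top degree is holomorphic on every smooth projective model, so it suffices to find a nonzero one.

(i) Take $\bigwedge_i dz(p_i)\wedge dw(p_i)\big/\prod_e t_e$. Up to a constant, its squared norm is the product of
$$\int_{\C^h}\prod_{e=pq}|z(p)-z(q)|^{-1}$$
and the same integral in $w$. Put $\zeta_i=z(q_i)$ and $\psi_\alpha(z)=\sum_{i=0}^{h+1}|z-\zeta_i|^{-\alpha}$. Both $|z-\zeta_0|^{-1}|z-\zeta_1|^{-1}$ and $\psi_{1/2}(z)|z-\zeta_i|^{-1}$ are $O(\psi_{3/2}(z))$. By scaling, $\int_\C\psi_{3/2}(z)|z-z'|^{-1}$ is a constant times $\psi_{1/2}(z')$. Integrating out $p_1,\dots,p_{h-1}$ in turn therefore leaves $\int_\C\psi_{1/2}(z)|z-\zeta_h|^{-1}|z-\zeta_{h+1}|^{-1}$, which is finite.

(ii) At $\xi\in\widetilde Z$ let $a_\xi$ be the sum of the orders of the poles of $z(x)$ and $w(x)$. The divisor $\sum\lceil a_\xi/2\rceil\xi$ has degree at least $2$, so it bounds the poles of some nonzero $1$-form $\theta$. Take $\theta\wedge dz(p)\wedge dw(p)/\prod_e t_e$. The function
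$$z'\longmapsto\int_\C\big|(z-\zeta_0)(z-\zeta_1)(z-z')\big|^{-1}$$
has only logarithmic singularities on $\C$ and is $O(|z'|^{-1}\log|z'|)$ at infinity. After integration over $p$, the density in a local coordinate $\tau$ at $\xi$ is thus $O(|\tau|^{a_\xi-2\lceil a_\xi/2\rceil}\log^2|\tau|)$. This is integrable. $\blacksquare$

\head{Proof of Theorem \ref{main}.} Suppose that the theorem fails for some $\varepsilon$.

\step{Step 1: removing circles.} There are sets with $n\to\infty$ and $\rho(P)>n^{1+\varepsilon}(m+\sqrt{sn})$, which forces $s<n^{1-2\varepsilon}$. Keep each point independently with probability $1/s$. With probability at least $n^{-2}$, at least $\rho(P)/2s^2$ rational pairs survive. By Chernoff's bound, with probability $1-o(n^{-2})$ at most $2n/s$ points survive, with $O(\log n)$ on any circle and $O(m/s+\log n)$ on any line. After renaming, we therefore have sets with $n\to\infty$, $s=n^{o(1)}$ and $\rho(P)>n^{1+\varepsilon/2}(m+\sqrt n)$.

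Pass to the ultrapower, with $P,n,m$ in the base. Every circle meets $P$ in a set with $\delta=0$. Let $\mu$ be the standard part of $\log m/\log n$. There are distinct $x,u\in P$ at rational distance with $\delta(x,u)>1+\max(\mu,\frac12)$. Both $\delta(u/x)$ and $\delta(x/u)$ exceed $\max(\mu,\frac12)$.

\step{Step 2: lines.} Write $\ell$ for the line $xu$ and $a=\max\{\delta(x),\delta(u)\}$. We arrange that neither point lies on a line nearly defined over the other, and that for some $\lambda\ge0$
\begin{gather}
2\min\{\delta(u/x),\delta(x/u)\}>a+\lambda,\label{dense}\\
\delta(u/x\ell)\le\lambda,\qquad\delta(x/u\ell)\le\lambda.\label{line}
\end{gather}
If both dimensions in (\ref{line}) vanish, the pair of Step 1 will do, with $\lambda=0$.

Otherwise assume, by symmetry, that $\delta(x/u\ell)\ge\delta(u/x\ell)$. Let $Q$ be the set of points of $\ell$ at rational distance from $x$, or equivalently from $u$. Put $t=\delta(\ell/x)$ and $\nu=\delta(x/Q)$. Then $t>0$, $\nu\ge\delta(x/u\ell)>0$ and $t+\nu\ge\delta(u/x)>a/2$.

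Choose a small rational $\eta>0$ and a rational $\kappa\in(\nu-3\eta,\nu-2\eta)$. Take a definable set $S\subset P$ containing $x$ with $\delta(S)<a+\eta$, and apply Theorem \ref{gk} to it with $r=n^\kappa$. The polynomial $f$ does not vanish on $\ell$. If it did, then since $\nu>\kappa$, no other line of $\{f=0\}$ would pass through $x$, and $t$ would be $0$.

Take a $Q$-definable set $T\subset Q\cap S$ containing $x$ with $\delta(T)<\nu+\eta$. Cut it into blocks of $\lfloor n^{2\eta}\rfloor$ consecutive points, the last possibly shorter, and let $\beta$ be the block of $x$. Then $\eta<\delta(x/\beta Q)\le2\eta$. The blocks whose convex hull meets $\{f=0\}$ contain at most $n^{\kappa+2\eta}$ points in all, so $\beta$ lies in a single cell $O$.

Let $x'$ be a copy of $x$ over $\beta Q$, and add $O$, which is definable from either point, to the base. The pair $(x,x')$ is at rational distance and satisfies (\ref{line}) with $\lambda=2\eta$. Moreover
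$$\delta(x'/x)=\delta(x/x')>t,\qquad\delta(x)=\delta(x')<a-2\nu+7\eta,$$
which gives (\ref{dense}) for the new pair if $\eta$ is small. Each point is free over the other. Indeed, by Lemma \ref{curves}(i) the only curve that could prevent this is $\ell$, and $t>0$. We rename this pair $(x,u)$.

\step{Step 3: curves.} Among the tuples $c$ nearly defined over both $x$ and $u$, choose a sequence along which $\delta(x/c)$ tends to its infimum, and add it to the base. The conclusions of Step 2 persist. Since $\delta(c)=\delta(x)-\delta(x/c)$ for such $c$, we now have:
\begin{equation}\label{min}
\text{an object nearly defined over $x$ and over $u$ is nearly defined over the base.}
\end{equation}
Fix a definable $S\subset P$ containing $x,u$, with $N=|S|$ and $\delta(S)$ close to $a$. By (\ref{dense}) we may assume that $\delta(u/x)$ and $\delta(x/u)$ exceed $\frac12\delta(S)$, and that $\delta(x,u)>\frac32\delta(S)$.

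Suppose that $x$ lies on an irreducible curve $Z$ of degree $D$, nearly defined over $u$. Then $\delta(x/Z)>\frac12\delta(S)$. By (E), fewer than $\sqrt N$ irreducible curves of degree $D$ have more than $2D^2\sqrt N$ points of $S$. The curve $Z$ is one of them and meets the others in $O(\sqrt N)$ points, so it is the only one through $x$. By (\ref{min}) it is nearly defined over the base, and we add it. Thus each of $x,u$ is either free over the other or lies on a definable irreducible curve that is neither a line nor a circle.

For later use, let $y$ be a copy of $x$ over $u$. Additivity and (\ref{dense}) give
\begin{equation}\label{codeg}
\begin{gathered}
\delta(u/xy)\ge\delta(u/x)+\delta(x/u)-a>\lambda,\\
\delta(y/xu)+\delta(u/xy)>\max\{\delta(u/x),\delta(x/u)\}+\lambda.
\end{gathered}
\end{equation}

We show that $x$ and $u$ cannot both lie on such curves. Let $v$ be a copy of $u$ over $xy$. By (\ref{codeg}), each of $x,u,y,v$ has positive dimension over the other three. Form the chain $c_0,\dots,c_h$ of $((x,y),(u,v))$, and join both points of $c_j$ to both points of $c_{j+1}$. Each point is generic on its curve over all the earlier ones. We apply Theorem \ref{gen}, adding one point at a time, with $F_j=k_{c_0}$ and $k=k_{c_0c_h}$.

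Let $p$ lie on the curve $Z$ and have earlier neighbours $q,q'$. As $z,w$ have degree at least $2$ on $Z$, the squared distance to $q$ has at least two simple zeros on $Z$. They are transcendental over $k_\emptyset(q')$, and the same holds with $q,q'$ exchanged. The product of the two squared distances thus has four simple zeros, so the two lengths define a cover of $Z$ of positive genus. With (U) this gives (a). Condition (b) holds because neither curve lies in a $(1,1)$-curve.

The two lengths determine $p$ up to reflection in the line $qq'$. This line is not defined over $k_\emptyset$, whereas $Z$ has only finitely many axes of symmetry. So the mirror image of $p$ is not on $Z$, and $p$ is a rational function of $q,q'$ and the lengths. Hence Lemma \ref{bl} applies, and the whole chain is definable over $c_0c_h$. But its dimension over $c_0c_h$ tends to infinity with $h$, a contradiction.

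We may therefore assume that $u$ is free over $x$.

\step{Step 4: making all squared distances rational.} Given finitely many irrational numbers, some automorphism of $\C$ moves at least half of them: average over a Galois group for the algebraic ones, and move all the transcendental ones. So there is a definable set $\Sigma$ of $O(\log n)$ automorphisms such that each irrational squared distance in $S$ is moved by some member.

Fix $\sigma\in\Sigma$. For $p\in S$ let $L_p\subset\mathbb P^3$ be the projectivized graph of
$$M_p=\begin{pmatrix}z(p)&z(\sigma p)\\ w(\sigma p)&w(p)\end{pmatrix}.$$
We have $\det(M_p-M_q)=|p-q|^2-\sigma(|p-q|^2)$, so $L_p$ meets $L_q$ exactly when $\sigma$ fixes $|p-q|^2$. Let $o=L_x\cap L_u$. Define $\Pi_\sigma$ to be $o$ if more than $2\sqrt N$ of the lines pass through $o$, and the plane spanned by $L_x,L_u$ otherwise. We claim that $\delta(\Pi_\sigma)=0$.

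In the first case (E) gives $\delta(u,o)\le\delta(S)$, whence $\delta(x/o)>\frac12\delta(S)$. Fewer than $\sqrt N$ lines join $o$ to another point of such multiplicity, so $o$ is the only such point on $L_x$. The same holds for $L_u$, and (\ref{min}) applies.

In the second case let $r$ be the power of $2$ such that the multiplicity of $o$ lies in $[r,2r)$, so that $r$ is nearly defined over the base. Apply Theorem \ref{sz} with a small $\varepsilon$, in an affine chart containing all intersection points. As $\delta(x,u)>\frac32\delta(S)$, the point $o$ lies on one of the surfaces. Each surface through $o$ contains $L_x$; otherwise, given $x$, there would be only $O((\sqrt N/r)\cdot r)$ choices for $u$. It likewise contains $L_u$. So the first surface $W$ through $o$ is the first containing $L_x$ and the first containing $L_u$, and $\delta(W)=0$ by (\ref{min}). The lines on an irreducible quadric form a one-dimensional family, so if $W$ were a quadric then $u$ would not be free. Hence $W=\Pi_\sigma$, and the claim follows.

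No other point or plane with $\delta=0$ is incident with $L_x$ or $L_u$. For the lines incident with two such objects lie in a pencil, and this would put $x$ or $u$ on a line nearly defined over the base. All of this depends only on the type of $(x,u)$. So the function $\sigma\mapsto\Pi_\sigma$ is unchanged when $u$ is replaced by a point of the same type over $x$. By saturation it is definable over $x$, and similarly over $u$. By (\ref{min}), adding it to the base changes no dimension.

Now shrink $S$ to the set of $p$ for which $L_p$ is incident with $\Pi_\sigma$ for every $\sigma$. It still contains $x$ and $u$, and all its squared distances are rational. The coordinates of $p\in S$ are affine functions, over $k_\emptyset$, of its squared distances to three definable non-collinear points of $S$. Theorem \ref{gen} and Lemma \ref{bl} therefore give:
\begin{itemize}
\item[$(*)$] A configuration in $S$ with rational lengths that satisfies the hypotheses of Theorem \ref{gen} for $k=k_C$ is definable over $C$.
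\end{itemize}

\step{Step 5: edges.} We shall need to attach labels to points. A \emph{vertex} is a point of $S$, called its position, together with finitely many labels. Distances, freeness and lying on a curve refer to positions. An \emph{edge} is a pair $(x,u)$ of vertices of finite dimension, at nonzero rational distance and satisfying (\ref{line}), such that each is definable from its own position and the other vertex. An edge remains an edge when the base is enlarged. We note:
\begin{itemize}
\item[$(**)$] If $p,q$ form an edge, $p\in C$ and $\delta(q/C)>\lambda$, then $q$ lies on no $(1,1)$-curve through $p$ defined over $k_C$.
\end{itemize}
Indeed, by Lemma \ref{curves}(i) such a curve would be a circle or the line $pq$. These are excluded by Step 1 and by (\ref{line}).

\begin{lemma}\label{slide}
The following is impossible over any enlargement of the base. The pairs $(x,u)$ and $(x',u)$ are edges, $u$ is free, and
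$$\delta(x/x'u)>0,\qquad\delta(x'/xu)>0,\qquad\delta(u/xx')>\lambda.$$
The vertices $x,x'$ lie on a definable irreducible curve $Z$. If $Z$ is a line, they are at rational distance from a definable point $o\in S\setminus Z$.
\end{lemma}

\noindent{\bf Proof.} Let $\widetilde Z$ be the smooth model of $Z$ or, if $Z$ is a line, of its double cover given by the distance to $o$. As $Z$ is not a circle, $z$ and $w$ have degree at least $2$ on $\widetilde Z$. Write the chain of $(u,(x,x'))$ as $u_0,(x_1,x_1'),u_1,\dots,u_h$. Join $x_j$ and $x_j'$ to $u_{j-1}$ and $u_j$, and to $o$ if it is present. Starting from $u_0$ and $o$, add the vertices in the groups
$$\{x_1\},\ \{x_1'\},\ \{u_1,x_2\},\ \{x_2'\},\ \dots,\ \{u_{h-1},x_h\},\ \{x_h'\},\ \{u_h\}.$$
Take $F_j=k_{u_0}$ and $k=k_{u_0u_h}$.

The distance to a free point defines a cover of $\widetilde Z$ with at least four branch points, so of positive genus. This deals with the single vertices. The positions of $u_j,x_j,x_j',x_{j+1}$ are generic in $\mathbb A^2\times Z^3$ over $k_\emptyset$, so Lemma \ref{comb}(ii) deals with $\{u_j,x_{j+1}\}$. By (U), condition (a) holds.

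For (b), use $u_j$ as the neighbour of $x_j$ and of $x_j'$, by $(**)$. For $u_j$ use $x_{j+1}'$. It is generic on $Z$ over the earlier vertices, so a $(1,1)$-curve through it defined over them must equal $Z$, and $u_j\notin Z$. By $(*)$ the chain is definable over $u_0u_h$. This is false for large $h$. $\blacksquare$

\medskip
By Lemma \ref{slide} and (\ref{codeg}), our point $x$ does not lie on a definable curve. So each of $x,u$ is free over the other.

\step{Step 6: wedges.} A \emph{wedge} is a triple $(x,u,y)$ such that $(x,u)$ and $(y,u)$ are edges of the same type, $y$ is free over $xu$, and $x$ is free over $yu$. Put
$$e=\delta(x,u),\quad d_1=\delta(u/x),\quad d_2=\delta(x/u),\quad\omega=\delta(y/xu)+\delta(u/xy).$$
We call $\omega$ the \emph{weight}; it is symmetric in $x,y$. The wedge is \emph{good} if $\omega>\max(d_1,d_2)+\lambda$. By (\ref{codeg}) and Lemma \ref{curves}(ii), good wedges exist. We describe two operations on a good wedge. If $u$ is not free over $xy$, then $Z$ denotes the irreducible curve through $u$ nearly defined over $xy$.

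\emph{Reflection.} Let $v$ be a copy of $u$ over $xy$, and also over $Z$ if $Z$ exists. The \emph{square} $x,u,y,v$ has dimension $e+\omega$, so
\begin{equation}\label{sq}
\text{each vertex of the square has dimension $>\lambda$ over the other three.}
\end{equation}
Furthermore,
\begin{equation}\label{notedge}
\text{$Z$ is not nearly defined over $xu$, nor over $yu$.}
\end{equation}
For suppose it is nearly defined over $xu$. Then $y$ is free over $xZ$. If $Z$ is a line, it misses $x$, by (\ref{line}) and (\ref{sq}). So the edges $(u,y)$ and $(v,y)$ contradict Lemma \ref{slide} over $xZ$, with $o$ the position of $x$.

By (\ref{notedge}) and Lemma \ref{curves}(ii), $v$ is free over $xu$ and over $yu$, and the same holds with $u,v$ exchanged. Hence $(u,x,v)$ and $(u,y,v)$ are wedges, with $d_1,d_2$ exchanged. Their weights are $\delta(uv)+2\delta(x/uv)-e$ and $\delta(uv)+2\delta(y/uv)-e$, whose average is at least $\omega$.

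\emph{Splitting.} Suppose that $Z$ exists. Let $D>d_1$, and let $\gamma$ be rational with $0<\gamma<\delta(u/xy)$. Take an $x$-definable set with $\delta<D$ containing the position of $u$. Let $f_x$ be the polynomial that Theorem \ref{gk} gives for it with $r=n^{\gamma/2}$, and define $f_y$ by the same formula.

The polynomial $f_x$ does not vanish on $Z$. If it did, $Z$ would meet the other components of $\{f_x=0\}$ in $O(r)$ points, so it would be the only component through $u$, against (\ref{notedge}). The same holds for $f_y$. Thus $f_xf_y$ has $O(r)$ zeros on $Z$, and they cut its real locus into $O(r)$ pieces. So $u$ lies in cells $O_x,O_y$ with $\delta(O_xO_y/xy)\le\gamma/2$. Attach $O_x$ to $x$ and $O_y$ to $y$ as labels. The result is a wedge with the same $d_2$, with $d_1<D-\gamma$, and with weight at least $\omega-\gamma/2$.

\step{Step 7: an extremal wedge.} A \emph{root} of a vertex is a point of $S$, definable over the base, at rational distance from it. A free vertex has at most five roots. Indeed, six roots $q_i$ give Shaffaf's surface $t^2=\prod(z-z(q_i))(w-w(q_i))$ \cite{Sh}. It is a double cover of $\mathbb P^1\times\mathbb P^1$ branched along a nodal curve of bidegree $(6,6)$, so it is of general type, against Lemma \ref{bl}.

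By Step 6 all vertices of a good wedge are free. We may therefore choose an enlargement of the base, and a good wedge over it, maximizing the number of roots of $x$ plus the number of roots of $u$. Fix this base, and call a good wedge attaining the maximum \emph{maximal}. Reflection and splitting preserve the number of roots.

If $(x,u,y)$ is maximal and $y'$ is a copy of $y$ over $xu$, then
\begin{equation}\label{triple}
\delta(u/xyy')\le\lambda.
\end{equation}
Suppose not. Then $u$ is free over $xy$. Otherwise its curves over $xy$ and over $xy'$ would coincide by Lemma \ref{curves}(i), and Lemma \ref{curves}(iii) would contradict (\ref{notedge}). Now add $x$ to the base, which gives $u$ a new root. If $\delta(y/xu)\ge\delta(u/xy)$, then $(y,u,y')$ is a good wedge over the new base. In the opposite case $(u,y,v)$ is one, by (\ref{sq}). Either way maximality is contradicted, which proves (\ref{triple}).

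Fix a small rational $\gamma>0$. Consider the maximal wedges equipped with numbers $D_1>d_1$ and $D_2>d_2$ such that
$$|D_1-D_2|\le2\gamma,\qquad\omega\ge\tfrac12(D_1+D_2)+\lambda+2\gamma.$$
These exist if $\gamma$ is small, and the inequalities imply $\omega>\max(d_1,d_2)+\lambda+\gamma$. The quantity $\Phi=\omega-D_1-D_2$ is negative. Choose one of them with $\Phi$ less than $\gamma/2$ below the supremum.

Passing to the heavier reflected wedge exchanges $D_1,D_2$ and does not decrease $\Phi$, so we may assume $D_1\ge D_2$. Then $u$ is free over $xy$, since otherwise splitting would replace $D_1$ by $D_1-\gamma$ and increase $\Phi$ by at least $\gamma/2$. Also, both reflected wedges have weight less than $\omega+\gamma/2$, hence more than $\omega-\gamma/2$, so both are good.

We have found a square $x,u,y,v$ in which $u$ and $v$ are each free over the other three vertices, and all four corners are maximal wedges.

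\step{Step 8: the grid.} We first build a ladder with rungs $E_i$, $i\in\mathbb Z$, such that:
\begin{itemize}
\item $(E_{2i},E_{2i\pm1})$ has the type of $((x,u),(y,v))$;
\item $\delta(E_{i+1}/E_iE_{i-1}\cdots)=\omega$;
\item the type of the whole sequence is invariant under $i\mapsto i+2$.
\end{itemize}
Put $b_i=(E_{2i-1},E_{2i})$, and obtain $b_0,b_1$ by choosing each rung independently over the previous one. Suppose that $(b_0,\dots,b_{j-1})$ and $(b_1,\dots,b_j)$ have the same type. Choose $b_{j+1}$, independent of $b_0$ over $b_1\cdots b_j$, so that $(b_1,\dots,b_{j+1})$ has the type of $(b_0,\dots,b_j)$. Induction and saturation give the ladder.

By Lemma \ref{curves}(ii), the first vertex of each rung is free over the earlier rungs, and the second is free over these and the first. So all coordinates in the ladder are algebraically independent over $k_\emptyset$.

Let $R=(R_i)$ and $R'=(R_i')$ be the two sides of the ladder, in either order. Put $\Gamma=\omega-\max(d_1,d_2)>\lambda$. Let $I$ be a finite interval, and $J$ an interval extending it on both sides. Then $\delta(E_I/E_{J\setminus I})\ge|I|\omega-e$ and $\delta(R_I/E_{J\setminus I})\le|I|\max(d_1,d_2)$. Subtracting, and letting $J$ grow, we get
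\begin{equation}\label{rate}
\delta(R'_I/R)\ge|I|\Gamma-e.
\end{equation}
By (\ref{triple}), $\delta(R_i'/R\,R_{i-1}'R_{i+1}')\le\lambda$ for all $i$. By invariance, $\delta(R'_i/R)$ depends only on the parity of $i$. So for any $i$ the left side of (\ref{rate}) is at most $\frac12|I|(\delta(R'_i/R)+\lambda)+O(1)$. Consequently
\begin{equation}\label{fresh}
\delta(R'_i/R)\ge2\Gamma-\lambda>\lambda\qquad\text{for every }i.
\end{equation}

Now take $I=[0,h]$, and let $c_0,\dots,c_h$ be the chain of $(R_I,R'_I)$. These are the rows of a square grid with rational edges. Let $C$ be its boundary. Let $A_j$ consist of the rows up to $c_j$, and let $F_j=k_{C_j}$, where $C_j$ is the part of $C$ in those rows.

Any two consecutive rows have algebraically independent coordinates. So the interior of $c_j$, over its two ends and the row $c_{j-1}$, is the configuration of Lemma \ref{comb}(i). With (U) this gives (a). By (\ref{fresh}), each vertex of $c_{j+1}$ has dimension greater than $\lambda$ over $c_0\cdots c_j$, so $(**)$ gives (b). By $(*)$ the grid is definable over $C$, and hence has dimension $O(h)$. But by (\ref{rate}) its dimension is at least $h(h\Gamma-e)$. For large $h$ this is a contradiction, and Theorem \ref{main} is proved. $\blacksquare$

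\head{Proof of Corollary \ref{cor}.} The upper bounds are cases of Theorem \ref{main}, and the second assertion of (i) follows from Tur\'an's theorem. For the example in (ii), take the first $n$ points, row by row, of the integer grid with $m$ columns. No line has more than $m$ of them. A circle has $n^{o(1)}$ of them, by the divisor bound in $\mathbb Z[i]$. The rows alone contain $\gg nm$ rational pairs. $\blacksquare$

\head{Proof of Theorem \ref{high}.} If the theorem fails, an ultraproduct of counterexamples is a rational set $S\subset{}^*\R^d$ lying on no curve. Put $S$ in the base and $k=k_\emptyset$. By saturation some $x\in S$ has a locus $X=\loc(x/k)$ of dimension $r\ge2$. By elementarity $S\cap X(k)$ is Zariski dense in $X$. We show that for large $h$ and general $u_1,\dots,u_h\in X$, the cover $Y$ of $X$ given by the distances to the $u_i$ is of general type. We may choose the $u_i$ in $S\cap X(k)$. As $x$ is an affine function of its squared distances to a definable affine basis of $S$, this will contradict Lemma \ref{bl}.

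The Euclidean form is nondegenerate on $T_uX$ at smooth real points, hence at general points. From here on we may work over $\C$. For general $u$, the zero divisor of $|\cdot-u|^2$ on $X$ has as tangent cone at $u$ a quadric of rank $r\ge2$, which is reduced. So the components of the zero divisor of the squared distance on $X\times X$ that contain the diagonal have multiplicity one. Let $M_u$ be the fibre of their union over a general $u$.

Pass to a smooth projective model $X'$, and principalize the sum of the ideals of the $M_u$. After taking strict transforms, we may assume that any given point is missed by the general $M_u$. Then $M_u$ is nef and general members intersect properly. On magnifying a neighbourhood of a general point, the $M_u$ with $u$ nearby tend to translates of the nondegenerate quadric cone, and $r$ general translates have a transversal point of intersection. Hence $M_u^r>0$, and $M_u$ is big.

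No point lies on more than $r$ of the $M_{u_i}$. So $\Delta=\sum M_{u_i}$ has multiplicity at most $b$ everywhere, for some $b\ge2$ independent of $h$. A pair of multiplicity at most $1$ on a smooth variety is canonical \cite[Section 3]{Ko}, so $(X',\Delta/b)$ is canonical. A smooth model $\pi:Y\to X'$ has even ramification over each component of $\Delta$. The ramification formula now gives $K_Y\ge\pi^*(K_{X'}+\Delta/b)$, which is big for large $h$. $\blacksquare$

\medskip
The factor $\sqrt s$ in Theorem \ref{main} comes from the sampling in Step 1. We need that step for $(**)$, and we have not been able to avoid it.

\head{Question.} Does the Bombieri--Lang Conjecture imply $\rho(P)=O_\varepsilon\big(n^{1+\varepsilon}(m+s+\sqrt n)\big)$?

\begin{thebibliography}{99}
\small
\bibitem{Ab} D. Abramovich, A high fibered power of a family of varieties of general type dominates a variety of general type, \emph{Invent. Math.} 128 (1997).
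\bibitem{AV} D. Abramovich and J. F. Voloch, Lang's conjectures, fibered powers, and uniformity, \emph{New York J. Math.} 2 (1996).
\bibitem{AE} N. H. Anning and P. Erd\H{o}s, Integral distances, \emph{Bull. Amer. Math. Soc.} 51 (1945).
\bibitem{ABT} K. Ascher, L. Braune and A. Turchet, The Erd\H{o}s--Ulam problem, Lang's conjecture and uniformity, \emph{Bull. Lond. Math. Soc.} 52 (2020).
\bibitem{BB} M. Bays and E. Breuillard, Projective geometries arising from Elekes--Szab\'o problems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).
\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} 22 (2013).
\bibitem{BJST} D. Brada\v{c}, O. Janzer, B. Sudakov and I. Tomon, The Tur\'an number of the grid, \emph{Bull. Lond. Math. Soc.} 55 (2023).
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} 10 (1997).
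\bibitem{De} A. Desai, On rational distance sets in Euclidean space, arXiv:2612.20755.
\bibitem{GK} L. Guth and N. H. Katz, On the Erd\H{o}s distinct distances problem in the plane, \emph{Ann. of Math.} 181 (2015).
\bibitem{Hr} E. Hrushovski, On pseudo-finite dimensions, \emph{Notre Dame J. Form. Log.} 54 (2013).
\bibitem{JW} Y. Jing and S. Wu, Near diagonal additive energy bound for points on algebraic surfaces, arXiv:2608.14467.
\bibitem{Ko} J. Koll\'ar, Singularities of pairs, in \emph{Algebraic Geometry, Santa Cruz 1995}, Amer. Math. Soc., 1997.
\bibitem{OA} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, December 2026.
\bibitem{Pa} H. Pasten, Definability of Frobenius orbits and a result on rational distance sets, \emph{Monatsh. Math.} 182 (2017).
\bibitem{Qi} J. Qiu, Infinite rational distance sets in affine general position: constructions in every dimension, arXiv:2608.23529.
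\bibitem{RS} O. E. Raz and J. Solymosi, Dense graphs have rigid parts, \emph{Discrete Comput. Geom.} 69 (2023).
\bibitem{SSZ} R. Schwartz, J. Solymosi and F. de Zeeuw, Rational distances with rational angles, arXiv:1008.3671.
\bibitem{Sh} J. Shaffaf, A solution of the Erd\H{o}s--Ulam problem on rational distance sets assuming the Bombieri--Lang conjecture, \emph{Discrete Comput. Geom.} 60 (2018); arXiv:1501.00159.
\bibitem{SZ} A. Sheffer and J. Zahl, Distinct distances in the complex plane, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:2006.08886.
\bibitem{So} J. Solymosi, Integral and rational graphs in the plane, arXiv:2402.08215.
\bibitem{SdZ} J. Solymosi and F. de Zeeuw, On a question of Erd\H{o}s and Ulam, \emph{Discrete Comput. Geom.} 43 (2010).
\bibitem{Tao} T. Tao, The Erd\H{o}s--Ulam problem, varieties of general type, and the Bombieri--Lang conjecture, blog post, 20 December 2014.
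\end{thebibliography}

\end{document}
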